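\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\ab}{{\rm ab}}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\solv}{solv}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Covering minimax groups by means of relatively free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P. Kropholler and K. Lorensen determined which virtually solvable minimax groups are quotients of virtually torsion-free ones. They also showed that the cover can be chosen to preserve the derived length of the solvable radical, as well as the class and derived length of the Fitting subgroup. We give a short proof of their theorem in its entirety, without topological groups, completions, or cohomology. The cover is made from a relatively free group, whose torsion is bounded with the aid of Noether's theorem on the invariants of a finite group. The construction shows, in addition, that every subgroup containing the Fitting subgroup lifts to a group with the same laws.
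\end{abstract}

\section{Introduction}

This paper concerns the class $\M$ of {\it virtually solvable minimax groups}. A group $G$ belongs to $\M$ when there is a series
\[
1=G_0\unlhd G_1\unlhd\cdots\unlhd G_r=G
\]
whose factors are finite, infinite cyclic, or quasicyclic. The primes $p$ for which $\Z(p^\infty)$ occurs as a factor form a finite set $\spec(G)$, the {\it spectrum} of $G$, which is independent of the series. If $\spec(G)$ lies in a set of primes $\pi$, then $G$ is called {\it $\pi$-minimax}. We denote the class of virtually torsion-free $\pi$-minimax groups by $\M_1^\pi$.

The virtually torsion-free members of $\M$ are linear over $\mathbb Q$, whereas the others are not even residually finite. It is therefore useful to know when an $\M$-group $G$ has a {\it cover} in $\M_1^\pi$, meaning a group $G^\ast\in\M_1^\pi$ with an epimorphism $G^\ast\to G$, and how closely $G^\ast$ can be made to resemble $G$. P. Kropholler and K. Lorensen settled these matters in \cite{KL} and applied the answer to random walks. Our purpose is to give a much simpler proof of their main theorem.

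\subsection{Structure of $\M$-groups}

We write $\Fitt(G)$ for the Fitting subgroup of $G$, $\solv(G)$ for its solvable radical, and $R(G)$ for the intersection of its subgroups of finite index. The following classical facts can be found in \cite[Chapter 5]{LR}.

\begin{proposition}\label{structure}
Let $G$ be an $\M$-group.
\begin{enumerate}[{\rm (i)}]
\item The subgroup $\Fitt(G)$ is nilpotent, and $G/\Fitt(G)$ is virtually abelian.
\item The quotient $G/\Fitt(G)$ is finitely generated whenever $G$ is virtually torsion-free.
\item The subgroup $R(G)$ is the direct product of a finite number of quasicyclic groups.
\item The group $G$ is virtually torsion-free precisely when $R(G)=1$. \qed
\end{enumerate}
\end{proposition}

\subsection{Covers of $\M$-groups}

The criterion for the existence of a cover involves a notion from \cite{KL}.

\begin{definition}
Let $\pi$ be a set of primes. A nonzero integer with no prime divisor outside $\pi$ is a {\it $\pi$-number}. A group $G$ acts {\it $\pi$-integrally} on a $\Z G$-module $A$ if, for each $g\in G$, we have $f(g)A=0$ for some $f\in\Z[t]$ whose leading coefficient is a $\pi$-number.
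\end{definition}

Apart from property (a), which is not stated there, the theorem below is \cite[Theorem 1.13]{KL}. The symbols $\nil$ and $\der$ stand for nilpotency class and derived length.

\begin{theorem}\label{main}
Let $G$ be an $\M$-group and $\pi$ a set of primes. Put $N=\Fitt(G)$, $S=\solv(G)$, and $Q=G/N$. The following are equivalent.
\begin{enumerate}[{\rm I.}]
\item $G$ is a quotient of an $\M_1^\pi$-group.
\item $Q$ is finitely generated, $\spec(N)\subseteq\pi$, and the action of $Q$ on $N_\ab$ is $\pi$-integral.
\item $Q$ is finitely generated, $\spec(N)\subseteq\pi$, and the action of $Q$ on $R(G)N'/N'$ is $\pi$-integral.
\end{enumerate}
When these conditions hold, there are an $\M_1^\pi$-group $G^\ast$ and an epimorphism $\phi:G^\ast\to G$ with the properties below, where $N^\ast=\Fitt(G^\ast)$ and $S^\ast=\solv(G^\ast)$.
\begin{enumerate}[{\rm (a)}]
\item If $N\leq H\leq G$, then $\phi^{-1}(H)$ and $H$ satisfy the same laws.
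\item $N^\ast=\phi^{-1}(N)$ and $S^\ast=\phi^{-1}(S)$.
\item $\der(S^\ast)=\der(S)$, $\nil N^\ast=\nil N$, and $\der(N^\ast)=\der(N)$.
\end{enumerate}
\end{theorem}

The application to random walks rests on the finitely generated case, \cite[Theorem 1.5]{KL}, which we recover as well.

\begin{corollary}\label{fg}
Every finitely generated $\M$-group $G$ has a finitely generated, virtually torsion-free cover $G^\ast\in\M$ that satisfies {\rm (a)--(c)} and has the same spectrum as $G$.
\end{corollary}

\subsection{Relation to earlier work}

The substance of Theorem \ref{main} is the construction of a cover from (II). The only earlier proof known to us is that of \cite[\S\S 3--6]{KL}. Working one prime at a time, Kropholler and Lorensen embed $G$ in a locally compact group, which they factor, by cohomological means, as the product of a radicable subgroup and a supplement. They cover the radicable factor by the inverse limit of a tower of extensions obtained from a spectral sequence, and then find a minimax subgroup of the resulting group. Class and derived length require further arguments. None of these steps is needed here.

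Our method comes instead from the theory of varieties. Embedding a relatively free group in a Cartesian power is a standard device of G. Birkhoff (see \cite{Neumann}). The use of substitutions to turn sections of relatively free groups into Noetherian modules goes back to D. E. Cohen \cite{Cohen}. The closest precedent is A. N. Krasil'nikov's proof \cite{Kras} that nilpotent-by-abelian groups have finitely based laws. It employs the ring generated by products $f(t_1)\cdots f(t_n)$, which are the operators $z^{\otimes n}$ of \S\ref{tensorsec}; see the account in \cite[\S 1]{CK}. We borrow this idea, but no result from these papers.

The elementary parts of the argument, namely \S\ref{intsec}, the implications (I)$\Rightarrow$(II)$\Leftrightarrow$(III), and the deduction of Corollary \ref{fg}, are essentially as in \cite{KL}. Their proofs are included, so that nothing below depends on that paper.

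\section{Strategy and terminology}

\subsection{Strategy for proving Theorem \ref{main}}

Suppose first that $G$ is finitely generated. Choose an epimorphism from a free group $F$ of finite rank onto $G$, and let $\rho:F\to Q$ be the induced map and $K$ its kernel. Let $V$ be the intersection of the kernels of {\it all} the homomorphisms $F\to G$ that lift $\rho$. Then $F/V$ covers $G$ and lies in a Cartesian power of $G$. Hence it inherits both the laws and the $\pi$-integrality. The one serious point is to bound the torsion in $K/V$.

This is done in {\bf Proposition \ref{bounded}}. The $n$th lower central factor of $K/V$ is a quotient of $K_\ab^{\otimes n}$, and it need not be finitely generated over $\Z Q$. However, $V$ is invariant under many endomorphisms of $F$. Consequently, the operator $z^{\otimes n}$ acts on this factor for every central element $z$ of $\Z Q$ of augmentation $1$. By {\bf Proposition \ref{tensor}}, these operators suffice to bound the torsion.

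P. Hall's well-known example illustrates the mechanism. Let a generator $t$ act on the Heisenberg group over $\Z[1/p]$ by multiplying the two coordinates of its abelianization by $p$ and $p^{-1}$. Then $t$ fixes the center $\Z[1/p]$, and factoring out the central subgroup $\Z$ creates a quasicyclic group. On the other hand, an endomorphism inducing $z=t+t^{-1}-1$ on the abelianization multiplies the center by $(p+p^{-1}-1)^2$. Any subgroup of the center stable under this multiplication is a $\Z[1/p]$-submodule, and so cannot have a quasicyclic quotient group.

When $G$ is not finitely generated, we take a direct limit of copies of one group $F/V$, along endomorphisms supplied by {\bf Lemma \ref{chain}}. The bound on the torsion is the same at every stage and thus survives in the limit.

\subsection{Notation and terminology}

Modules are left modules, and tensor products are taken over $\Z$. The subring of $\mathbb Q$ in which the primes of $\pi$ are inverted is $\Z[\pi^{-1}]$. We write $H^\Phi$ for the Cartesian power of $H$ indexed by a set $\Phi$. A group has {\it bounded torsion} if its elements of finite order all satisfy $x^e=1$ for a single $e>0$.

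The lower central series of $H$ is denoted $\gamma_nH$, and $H_\ab=H/H'$. Recall that the iterated commutator induces an epimorphism
\begin{equation}\label{comm}
H_\ab^{\otimes n}\longrightarrow\gamma_nH/\gamma_{n+1}H
\end{equation}
compatible with every endomorphism of $H$. Recall also that the elements of finite order in a nilpotent group form a subgroup, and that the upper central factors of a torsion-free nilpotent group are torsion-free.

Besides these facts and Proposition \ref{structure}, we quote two textbook results: Noether's theorem (Theorem \ref{noether}) and the exact sequence \eqref{relation}.

\section{Preliminary results about modules}

\subsection{$\pi$-Integral actions}\label{intsec}

We begin with some closure properties.

\begin{lemma}\label{closure}
The class of $\Z G$-modules on which $G$ acts $\pi$-integrally is closed under submodules, quotients, extensions, Cartesian powers, and tensor products with the diagonal action.
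\end{lemma}

\begin{proof}
For an extension, multiply the two polynomials. Submodules, quotients, and Cartesian powers are annihilated by the original polynomial. On $A\otimes B$, an element $g$ acts as $uv$, where $u=g\otimes1$ and $v=1\otimes g$. Let $E$ be the commutative ring of endomorphisms generated by $u$ and $v$. In $E\otimes\Z[\pi^{-1}]$, both $u$ and $v$ are integral over $\Z[\pi^{-1}]$, and hence so is $uv$. Multiplying a monic equation for $uv$ by a suitable $\pi$-number, we obtain an equation with integer coefficients that holds in $E$.
\end{proof}

The next lemma will yield both (I)$\Rightarrow$(II) and (III)$\Rightarrow$(II).

\begin{lemma}\label{sections}
Let $G\in\M_1^\pi$. If $W\leq U$ are normal subgroups of $G$ with $U/W$ abelian, then $G$ acts $\pi$-integrally on $U/W$.
\end{lemma}

\begin{proof}
The torsion subgroup $T$ of $\Fitt(G)$ is finite, the upper central factors of $\Fitt(G)/T$ are torsion-free, and $G/\Fitt(G)$ is finitely generated and virtually abelian. So $G$ has a finite series of normal subgroups in which each factor is finite or torsion-free abelian. This induces a filtration of $U/W$ by submodules, each factor being finite or a module section of one of the torsion-free abelian factors $B$.

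On a finite module, every $g\in G$ satisfies some polynomial $t^n-1$. As for $B$, it is $\pi$-minimax and torsion-free, so it embeds in the finitely generated $\Z[\pi^{-1}]$-module $B\otimes\Z[\pi^{-1}]$. The action on $B$ is therefore $\pi$-integral by the Cayley--Hamilton theorem. Lemma \ref{closure} completes the proof.
\end{proof}

We also require a way to recognize minimax groups.

\begin{lemma}\label{minimax}
Let $\pi$ be a finite set of primes and $\Lambda=\Z[\pi^{-1}]$. If $H$ is a torsion-free nilpotent group and $H_\ab\otimes\Lambda$ is a finitely generated $\Lambda$-module, then $H$ is $\pi$-minimax.
\end{lemma}

\begin{proof}
The class of abelian groups $A$ with $A\otimes\Lambda$ finitely generated over $\Lambda$ is closed under subgroups, quotients, extensions, and tensor products. By \eqref{comm}, it contains the lower central factors of $H$, and hence every abelian section of $H$. In particular, it contains the upper central factors. Being torsion-free, each of these embeds in some $\Lambda^n$ and so is $\pi$-minimax.
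\end{proof}

\subsection{Torsion in quotients of tensor powers}\label{tensorsec}

If $M$ is a module over a commutative ring $C$, then $M^{\otimes n}$ is a module over the ring $C^{\otimes n}$. For $z\in C$, we write $z^{\otimes n}=z\otimes\cdots\otimes z\in C^{\otimes n}$.

\begin{proposition}\label{tensor}
Let $C$ be a finitely generated commutative ring, $\epsilon:C\to\Z$ a ring homomorphism, $M$ a finitely generated $C$-module, and $n\geq1$. Let $J$ be an additive subgroup of $M^{\otimes n}$ such that $z^{\otimes n}J\subseteq J$ for all $z\in C$ with $\epsilon(z)=1$. Then $M^{\otimes n}/J$ has bounded torsion.
\end{proposition}

The proof relies on the following form of Noether's theorem.

\begin{theorem}[{\cite[Chapter V, \S 1.9, Theorem 2]{Bourbaki}}]\label{noether}
Let a finite group act on a finitely generated commutative ring $B$, with ring of invariants $D$. Then $D$ is a finitely generated ring, hence Noetherian, and $B$ is a finitely generated $D$-module. \qed
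\end{theorem}

\begin{proof}[Proof of Proposition \ref{tensor}]
The symmetric group $S_n$ acts on $B=C^{\otimes n}$ by permuting the factors. Let $D$ be the ring of invariants. By Theorem \ref{noether}, $M^{\otimes n}$ is a Noetherian $D$-module. We show that the additive group $E=\{b\in B\mid bJ\subseteq J\}$ contains a nonzero multiple of $D$.

Let $c\in C$, and put $r=c-\epsilon(c)$. There are $s_0,\dots,s_n\in B$ such that
\[
(u+vr)^{\otimes n}=\sum_{j=0}^nu^{n-j}v^js_j\qquad\text{for all }u,v\in\Z.
\]
By hypothesis, this element lies in $E$ when $u=1$. Taking $v=0,1,\dots,n$ and applying Cramer's rule, we get $\delta s_j\in E$ for all $j$, where $\delta>0$ is the Vandermonde determinant of $0,1,\dots,n$. The choice $u=\epsilon(c)$, $v=1$ now gives $\delta c^{\otimes n}\in E$. In view of the polarization identity
\[
\sum_{\tau\in S_n}c_{\tau(1)}\otimes\cdots\otimes c_{\tau(n)}
=\sum_{X\subseteq\{1,\dots,n\}}(-1)^{n-|X|}\Big(\sum_{i\in X}c_i\Big)^{\otimes n},
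\]
it follows that $\delta\sum_\tau\tau(b)\in E$ for every $b\in B$. Thus $n!\,\delta D\subseteq E$.

Let $DJ$ be the $D$-submodule generated by $J$, so that $n!\,\delta\, DJ\subseteq J\subseteq DJ$. The torsion subgroup of $M^{\otimes n}/DJ$ is a finitely generated $D$-module and is therefore annihilated by some integer $e>0$. Hence $n!\,\delta e$ annihilates the torsion subgroup of $M^{\otimes n}/J$.
\end{proof}

\section{Preliminary results about free groups}

\subsection{Endomorphisms over a quotient}

Throughout this subsection, $F$ is a free group with finite basis $x_1,\dots,x_k$, and $\rho:F\to Q$ is an epimorphism with kernel $K$. An endomorphism $\sigma$ of $F$ is said to be {\it over $Q$} if $\rho\sigma=\rho$. Such an endomorphism maps $K$ into itself and induces a $\Z Q$-module endomorphism of $K_\ab$, where $Q$ acts by conjugation.

The following result is the heart of the paper.

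\begin{proposition}\label{bounded}
Assume that $Q$ is virtually abelian. Let $V\leq K$ be a normal subgroup of $F$ such that $K/V$ is nilpotent and $\sigma(V)\leq V$ for every endomorphism $\sigma$ over $Q$. Then $K/V$ has bounded torsion.
\end{proposition}

To prove it, we need a supply of endomorphisms. Let $e_1,\dots,e_k$ be the standard basis of $(\Z Q)^k$, and let $d:F\to(\Z Q)^k$ be the unique map with $d(x_j)=e_j$ that is a {\it derivation}, in the sense that $d(fg)=d(f)+\rho(f)d(g)$. There is an exact sequence of $\Z Q$-modules
\begin{equation}\label{relation}
0\longrightarrow K_\ab\longrightarrow(\Z Q)^k\stackrel{\partial}{\longrightarrow}\Z Q\stackrel{\epsilon}{\longrightarrow}\Z\longrightarrow0,
\end{equation}
in which the first map is induced by $d$, $\partial(e_j)=\rho(x_j)-1$, and $\epsilon$ is the augmentation \cite[\S II.5]{Brown}. Our next lemma is an explicit version of the familiar fact that the center of $\Z Q$ acts on group extensions through $\epsilon$.

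\begin{lemma}\label{endo}
If $z$ is central in $\Z Q$ and $\epsilon(z)=1$, then some endomorphism of $F$ over $Q$ induces multiplication by $z$ on $K_\ab$.
\end{lemma}

\begin{proof}
Choose $a\in(\Z Q)^k$ with $\partial(a)=z-1$, and define
\[
\psi(v)=(z-1)v-\partial(v)a\qquad\text{for }v\in(\Z Q)^k.
\]
Since $z$ is central, $\psi$ is $\Z Q$-linear and $\partial\psi=0$. Hence $\psi(e_j)=d(w_j)$ for some $w_j\in K$. Define an endomorphism $\sigma$ over $Q$ by $\sigma(x_j)=w_jx_j$. The derivations $d\sigma$ and $(1+\psi)d$ both send $x_j$ to $\psi(e_j)+e_j$, so they coincide. For $w\in K$, we have $\partial d(w)=0$, and therefore $d\sigma(w)=z\,d(w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Let $Q_0$ be an abelian normal subgroup of finite index in $Q$, and let $C$ be the ring of invariants of $\Z Q_0$ under conjugation by $Q/Q_0$. Then $C$ is central in $\Z Q$. By Theorem \ref{noether}, $C$ is a finitely generated ring over which $\Z Q_0$, and hence $\Z Q$, is a finitely generated module. By \eqref{relation}, $K_\ab$ is a finitely generated $C$-module too.

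Put $\bar K=K/V$, and let $J_n$ be the kernel of the epimorphism
\[
K_\ab^{\otimes n}\longrightarrow\bar K_\ab^{\otimes n}\longrightarrow\gamma_n\bar K/\gamma_{n+1}\bar K.
\]
Given $z\in C$ with $\epsilon(z)=1$, take $\sigma$ as in Lemma \ref{endo}. It induces $z^{\otimes n}$ on $K_\ab^{\otimes n}$. Because $\sigma(V)\leq V$, it also induces a compatible endomorphism of $\gamma_n\bar K/\gamma_{n+1}\bar K$. Thus $z^{\otimes n}J_n\subseteq J_n$. By Proposition \ref{tensor}, each of the finitely many lower central factors of $\bar K$ has bounded torsion. The product of these bounds is a bound for $\bar K$.
\end{proof}

\subsection{Exhausting a minimax group}

The lemma below is needed only for groups that are not finitely generated.

\begin{lemma}\label{chain}
Let $N$ be a solvable $\pi$-minimax group. There are a free group $Y$ with finite basis $y_1,\dots,y_s$, homomorphisms $\eta_i:Y\to N$, and endomorphisms $\sigma_i$ of $Y$, for $i\geq0$, such that
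\begin{enumerate}[{\rm (i)}]
\item $\eta_i=\eta_{i+1}\sigma_i$ for all $i$, and $N=\bigcup_i\eta_i(Y)$;
\item $\sigma_i(y_j)\in y_j^{m_{ij}}\langle y_1,\dots,y_{j-1}\rangle$ for certain $\pi$-numbers $m_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a series $1=N_0\unlhd\cdots\unlhd N_s=N$ with cyclic or quasicyclic factors. Call $(a_1,\dots,a_s)$ a {\it frame} if $a_j\in N_j$ and the image of $a_j$ in $N_j/N_{j-1}$ is a generator in the cyclic case and nontrivial in the quasicyclic case. We claim that, for each frame $(a_j)$ and finite set $X\subseteq N$, there are a frame $(b_j)$ and $\pi$-numbers $m_j$ with
\[
X\subseteq\langle b_1,\dots,b_s\rangle\quad\text{and}\quad a_j\in b_j^{m_j}\langle b_1,\dots,b_{j-1}\rangle\ \text{ for all }j.
\]

We induct on $s$, the case $s=0$ being trivial. If $N/N_{s-1}$ is cyclic, put $b_s=a_s$ and $m_s=1$. If $N/N_{s-1}\cong\Z(p^\infty)$, let $m_s$ be a power of $p$ and $b_s$ an $m_s$th root of $a_s$ modulo $N_{s-1}$. The order of $b_s$ modulo $N_{s-1}$ exceeds $m_s$, so $X\subseteq\langle b_s\rangle N_{s-1}$ once $m_s$ is large enough. In either case, each $x\in X$ can be written $b_s^{n_x}x'$ with $x'\in N_{s-1}$. The claim follows by applying the inductive hypothesis to the frame $(a_1,\dots,a_{s-1})$ and the subset of $N_{s-1}$ consisting of $b_s^{-m_s}a_s$ and the elements $x'$.

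Now enumerate the countable group $N$. Starting from any frame, use the claim repeatedly to obtain frames whose $i$th member generates a subgroup containing the $i$th element of $N$, for $i\geq1$. Let $\eta_i$ map $(y_j)$ to the $i$th frame. The words expressing the $i$th frame in terms of the next one define $\sigma_i$.
\end{proof}

\section{Proofs of Theorem \ref{main} and its corollary}

\subsection{Theorem \ref{main}}

We first treat the easy implications. Suppose that $\phi:G^\ast\to G$ is an epimorphism with $G^\ast\in\M_1^\pi$. Then $\spec(N)\subseteq\pi$, and $Q$ is a quotient of the finitely generated group $G^\ast/\Fitt(G^\ast)$. Lemma \ref{sections} applies to $\phi^{-1}(N)/\phi^{-1}(N')\cong N_\ab$, so (I) implies (II).

Since $R(G)$ is abelian and normal, it lies in $N$, and (II) plainly implies (III). If (III) holds, then $G/R(G)$ is $\pi$-minimax and residually finite, and hence belongs to $\M_1^\pi$. By Lemma \ref{sections}, $Q$ acts $\pi$-integrally on $N/R(G)N'$. As $\pi$-integrality passes to extensions, (II) follows.

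From now on, assume (II). We construct a cover satisfying (a)--(c) in four steps.

\medskip
{\it Step 1: The relatively free group.}
\smallskip

Choose $g_1,\dots,g_r\in G$ whose images generate $Q$. Apply Lemma \ref{chain} to $N$, with $\spec(N)$ as the set of primes, and let $F$ be the free group on $x_1,\dots,x_r,y_1,\dots,y_s$. Define $\rho:F\to Q$ by $\rho(x_j)=g_jN$ and $\rho(y_j)=1$, and put $K=\Ker\rho$. Let $\Phi$ be the set of all homomorphisms $\eta:F\to G$ whose composite with $G\to Q$ is $\rho$. This set is nonempty because $F$ is free. Put
\[
V=\bigcap_{\eta\in\Phi}\Ker\eta\leq K,\qquad\bar F=F/V,\qquad\bar K=K/V.
\]
The map $f\mapsto(\eta(f))_{\eta\in\Phi}$ embeds $\bar F$ in $G^\Phi$. For $N\leq H\leq G$, it carries the subgroup $\bar F_H=\rho^{-1}(H/N)/V$ into $H^\Phi$. Therefore
\begin{equation}\label{laws}
\bar F_H\text{ satisfies every law of }H.
\end{equation}
In particular, $\bar K=\bar F_N$ is nilpotent. If $\sigma$ is an endomorphism of $F$ over $Q$, then $\eta\sigma\in\Phi$ for all $\eta\in\Phi$, whence $\sigma(V)\leq V$. So Proposition \ref{bounded} provides an integer $e>0$ such that $w^e=1$ for every element $w$ of finite order in $\bar K$.

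\medskip
{\it Step 2: Localizing $\bar K_\ab$.}
\smallskip

By \eqref{comm} and Lemma \ref{closure}, $Q$ acts $\pi$-integrally on each module $(\gamma_nN/\gamma_{n+1}N)^\Phi$. Let $\bar K_n$ be the preimage of $(\gamma_nN)^\Phi$ in $\bar K$. These subgroups are normal in $\bar F$ and form a finite series from $\bar K$ to $1$. Moreover, $\bar K_n/\bar K_{n+1}$ embeds in $(\gamma_nN/\gamma_{n+1}N)^\Phi$ as a $\Z Q$-module, because every $\eta\in\Phi$ lifts $\rho$. Projecting the series to $\bar K_\ab$ and using Lemma \ref{closure} again, we see that $Q$ acts $\pi$-integrally on $\bar K_\ab$.

Let $Q_0$ be an abelian subgroup of finite index in $Q$, and let $t_1,\dots,t_l$ generate $Q_0$ as a monoid. For each $t_i$, choose a polynomial with a $\pi$-number as leading coefficient that annihilates its action on $\bar K_\ab$. Let $\pi_0\subseteq\pi$ be the finite set consisting of $\spec(N)$ and the primes dividing these leading coefficients, and put $\Lambda=\Z[\pi_0^{-1}]$. By \eqref{relation}, $\bar K_\ab$ is finitely generated over the Noetherian ring $\Z Q_0$. The $t_i$ act on $\bar K_\ab\otimes\Lambda$ as commuting operators integral over $\Lambda$. Hence $\bar K_\ab\otimes\Lambda$ is a finitely generated $\Lambda$-module.

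\medskip
{\it Step 3: Passing to the limit.}
\smallskip

Extend the maps of Lemma \ref{chain} to $F$ by setting $\eta_i(x_j)=g_j$ and $\sigma_i(x_j)=x_j$. Then $\eta_i\in\Phi$, each $\sigma_i$ is over $Q$, and $\eta_i=\eta_{i+1}\sigma_i$. Thus we may form
\[
\Gamma=\varinjlim\big(\bar F\stackrel{\sigma_0}{\longrightarrow}\bar F\stackrel{\sigma_1}{\longrightarrow}\bar F\longrightarrow\cdots\big),
\]
and the $\eta_i$ induce a homomorphism $\theta:\Gamma\to G$. Its image contains $N$ and the $g_j$, so $\theta$ is surjective. For $N\leq H\leq G$, the group $\theta^{-1}(H)$ is a direct limit of copies of $\bar F_H$, and so it satisfies the laws of $H$ by \eqref{laws}. In particular, $\Delta=\theta^{-1}(N)$ is nilpotent. An element of finite order in $\Delta$ is represented at some stage by an element of finite order in $\bar K$. Therefore the torsion subgroup $T$ of $\Delta$ has exponent dividing $e$.

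The subgroup $K$ is the normal closure in $F$ of $K_0=K\cap\langle x_1,\dots,x_r\rangle$ and $y_1,\dots,y_s$. Consequently, the images of $K_0$ and the $y_j$ generate $\bar K_\ab\otimes\Lambda$ as a $\Lambda Q$-module. The $\Lambda Q$-endomorphism induced by $\sigma_i$ fixes the image of $K_0$. By Lemma \ref{chain}(ii), it sends $y_j$ to a unit multiple of $y_j$ plus a combination of $y_1,\dots,y_{j-1}$. It is therefore surjective. It follows that
\[
\Delta_\ab\otimes\Lambda=\varinjlim\,(\bar K_\ab\otimes\Lambda)
\]
is a quotient of $\bar K_\ab\otimes\Lambda$ and hence is finitely generated over $\Lambda$. By Lemma \ref{minimax}, $\Delta/T$ is $\pi_0$-minimax.

\medskip
{\it Step 4: Defining the cover and verifying {\rm (a)--(c)}.}
\smallskip

Set $G^\ast=\Gamma/(T\cap\Ker\theta)$, and let $\phi:G^\ast\to G$ be the epimorphism induced by $\theta$. The images of $T$ and $\Delta$ give a normal series of $G^\ast$ with factors isomorphic to
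\[
\theta(T),\qquad\Delta/T,\qquad Q.
\]
The first is an $\M$-group of finite exponent, so it is finite. The second is torsion-free and $\pi$-minimax, and the third is finitely generated and virtually abelian. Thus $G^\ast$ is $\pi$-minimax. None of the three factors has a quasicyclic subgroup, so neither does $G^\ast$. By parts (iii) and (iv) of Proposition \ref{structure}, $G^\ast\in\M_1^\pi$. This proves (I).

For $N\leq H\leq G$, there are epimorphisms $\theta^{-1}(H)\to\phi^{-1}(H)\to H$, and $\theta^{-1}(H)$ satisfies the laws of $H$. This gives (a). Bounds on nilpotency class and derived length are expressed by laws, and $N\leq S$. Hence $\phi^{-1}(N)$ is nilpotent with the same class and derived length as $N$, and $\phi^{-1}(S)$ is solvable with the same derived length as $S$. These two subgroups are normal, so they lie in $N^\ast$ and $S^\ast$, respectively. The reverse inclusions hold because $\phi$ is surjective. This establishes (b) and (c). \qed

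\subsection{Corollary \ref{fg}}

Let $G$ be finitely generated, and put $\pi=\spec(G)$. As $Q$ is finitely presented and $\Z Q$ is Noetherian, $N_\ab$ is a Noetherian $\Z Q$-module. It therefore has bounded torsion, which forces the divisible torsion group $R(G)N'/N'$ to be trivial. So (III) holds, and Theorem \ref{main} furnishes a cover in $\M_1^\pi$ satisfying (a). Replace this cover by a finitely generated subgroup $G^\ast$ that still maps onto $G$. Property (a) persists, and it implies (b) and (c) as in Step 4. Finally, $\spec(G)\subseteq\spec(G^\ast)\subseteq\pi=\spec(G)$. \qed

\end{document}
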